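# Non-uniform specification from Brouwer's fixed point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oliveira and Tian proved that an ergodic hyperbolic measure has the generalized non-uniform specification property if the diffeomorphism is $C^{1+\alpha}$, or is $C^1$ with dominated Oseledets splitting. We give one short proof of both results, including the refinement for mixing measures. It uses only the theorems of Oseledets, Birkhoff and Brouwer, and assumes no shadowing or closing lemma. It also gives an asymptotically optimal bound on the gaps in terms of the required precision.

## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$, and let $\mu$ be an ergodic invariant probability measure. Assume that $\mu$ is hyperbolic: it has positive and negative Lyapunov exponents, and no zero exponent. Oseledets' theorem gives a measurable invariant splitting $T_xM=E^s_x\oplus E^u_x$ and numbers $\chi_s,\chi_u>0$ such that, almost everywhere,
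$$\tfrac1n\log\|Df^n|E^s_x\|\to-\chi_s,\qquad \tfrac1n\log\|Df^{-n}|E^u_x\|\to-\chi_u\qquad(n\to+\infty).\tag{1}$$
We assume one of the following, where $\mathfrak m(B)=\|B^{-1}\|^{-1}$.

- **(H)** $f$ is $C^{1+\alpha}$ for some $\alpha\in(0,1]$.
- **(D)** For every large $N$, $\ \|Df^N|E^s_x\|\le\frac12\,\mathfrak m(Df^N|E^u_x)$ for almost every $x$.

Condition (D) holds if $E^s\oplus E^u$ extends to a dominated splitting over $\operatorname{supp}\mu$.

### Statement

A *segment* $(x,m,n)$, with integers $m,n\ge0$, is the piece of orbit $f^{-m}x,\dots,f^nx$. A *closing* of segments $(x_i,m_i,n_i)$, $1\le i\le k$, consists of integer *gaps* $p_1,\dots,p_k\ge0$ and a periodic point $z$ of period $\sum_i(m_i+n_i+p_i)$. As in [OT], periods need not be minimal. The *total gap* is $\sum_i p_i$. Put $t_1=0$ and $t_{i+1}=t_i+n_i+p_i+m_{i+1}$. The *errors* of the closing are
$$\delta_{ij}=d(f^{t_i+j}z,\,f^jx_i),\qquad -m_i\le j\le n_i .$$

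**Theorem.** *Assume (H) or (D), and let $c>1/\chi_s+1/\chi_u$. There are a set $X$ of full measure and positive integers $K(x,m,n,T)$, defined for $x\in X$, integers $m,n\ge0$ and real $T\ge0$, with the following properties.*

*(a) For each $x\in X$, $\ K(x,m,n,T)=cT+o(m+n+T)$ as $m+n+T\to\infty$.*

*(b) For any finite list of segments $(x_i,m_i,n_i)$ with $x_i\in X$, and any $T_i\ge0$, there is a closing with errors $\delta_{ij}<e^{-T_i}$ and total gap at most $\sum_iK(x_i,m_i,n_i,T_i)$.*

*(c) If $\mu$ is mixing, then every integer $t\ge\sum_iK(x_i,m_i,n_i,T_i)$ is the total gap of a closing with these error bounds.*

**Corollary 1 (Oliveira–Tian).** *Let $\theta>0$ and $\eta\ge0$, and let $q:M\to(0,\infty)$ satisfy $q\circ f^{\pm1}\le e^\eta q$. There are integers $K'(x,m,n)$, $x\in X$, with*
$$\limsup_{m+n\to\infty}\frac{K'(x,m,n)}{m+n}\le 2c\eta ,$$
*such that (b) and (c) hold with $K'$ in place of $K$ and with errors $\delta_{ij}<\theta\,q(f^jx_i)^{-2}$.*

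*Proof.* Put $T=\log^+(q(x)^2/\theta)+2\eta(m+n)$ and $K'=K(x,m,n,T)$. For $-m\le j\le n$ we have $e^{-T}\le\theta q(x)^{-2}e^{-2\eta|j|}\le\theta q(f^jx)^{-2}$. Apply the Theorem. ∎

The bound $2c\eta$ tends to $0$ with $\eta$. So Corollary 1 is the generalized non-uniform specification property (GNS) of [OT]. Its case $k=1$ is the non-uniform specification property (NS) of Saussol, Troubetzkoy and Vaienti [STV]. It contains Theorems 1.2, 1.9 and 1.11 of [OT] and their mixing versions. The choice $q\equiv1$, $\eta=0$ gives the versions for ordinary dynamical balls.

**Corollary 2.** *Let $P(x,r)$ be the least period of a periodic point in $B(x,r)$. For almost every $x$,*
$$\limsup_{r\to0}\frac{P(x,r)}{-\log r}\le\frac1{\chi_s}+\frac1{\chi_u}.$$

*Proof.* Take $k=1$, $m=n=0$ and $T=-\log r$. Then let $c$ decrease to $1/\chi_s+1/\chi_u$ along a sequence. ∎

The first return time of $B(x,r)$ is at most $P(x,r)$. So we also recover [OT, Corollary 1.5], which is deduced there from the main theorem of [STV]. For positive-entropy measures of $C^{1+\alpha}$ surface diffeomorphisms, [STV] proves the matching lower bound on return times. Hence the threshold for $c$ cannot be lowered in general.

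### Previous proofs

The proof in [OT] has two layers.

The first is a shadowing theorem, which is quoted. Under (H) it is Katok's shadowing lemma on Pesin blocks [K, Po]. Under (D) it is Tian's exponential shadowing lemma [T], which itself rests on a stable manifold theorem and an earlier shadowing lemma.

The second layer covers a block by finitely many small sets and joins each pair by a transition orbit. The cover depends on the required precision. GNS is then proved on sets of large measure and extended to a set of full measure.

Other versions of the first layer are available. The most economical one I know under (H) is that of Avila, Crovisier and Wilkinson [ACW, Theorem 8.3], who reduce it to the classical shadowing theorem for sequences of diffeomorphisms. See also [CLP] for surfaces, and [G, D] for Liao's shadowing lemma in the dominated setting. The preprint [CMZ] states a $C^1$ shadowing lemma for splittings that are continuous and invariant near $\operatorname{supp}\mu$, a setting not treated here. I know of no proof of the Oliveira–Tian theorems that avoids such a shadowing theorem.

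### What is new

The main contribution is the proof, which replaces both layers. We show that almost every orbit segment lies on a loop of boxes that starts and ends at **one fixed box**. Such loops can be concatenated freely, and Brouwer's theorem puts a periodic orbit in every loop. This removes four parts of the usual argument.

1. Specification asks only for existence of a periodic orbit, so a $C^0$ Taylor estimate suffices. No cones, graph transforms or invariant manifolds are needed.
2. The relation "$f$ maps this box across that one" is open, so the fixed box comes from a countable pigeonhole argument. There is no estimate at the jumps, and no use of compact Pesin blocks or continuity of the splitting.
3. The same box serves every point and every precision. There are no covers or connecting orbits between their elements, and no passage from large measure to full measure.
4. Cases (H) and (D) share the whole argument, except for one linear estimate in Section 6.

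The quantitative form (a), with one set $X$ for all precisions, is a by-product that is not stated in [OT].

Several ingredients are borrowed ideas, all proved below. The norms in Section 3 are Pesin's Lyapunov norms [Pe]. Our arrows are a simple case of covering relations [ZG], and Brouwer's theorem is used for shadowing in a similar way in [DKKP]. Passing to countably many charts is in the spirit of Sarig [S]. Rescaling at a rate between the stable and unstable rates appears in Gan's proof of Liao's lemma [G]. Extending a segment to nearby return times is as in [OT].

## 2. Boxes and arrows

Give $V=\mathbb R^{\dim E^s}\times\mathbb R^{\dim E^u}$ the norm $|(s,u)|=\max(|s|,|u|)$, with Euclidean norms on the factors. Let $Q$ be its closed unit ball. A *frame at $x$* is a linear isomorphism $L:V\to T_xM$. Its *box* is $\exp_x(LQ)$, which lies within distance $\|L\|$ of $x$. The frames form a second countable manifold, the frame bundle of $M$. Let $\iota$ be the injectivity radius of $M$.

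**Definition.** Let $L,L'$ be frames at $x,x'$. Write $L\to L'$ if $f$ maps the box of $L$ into the open ball $B(x',\iota)$, and the map
$$g=(L')^{-1}\circ\exp_{x'}^{-1}\circ f\circ\exp_x\circ L:\ Q\to V$$
has the form $g(s,u)=(Ss,Uu)+R(s,u)$, where $S,U$ are linear, $U$ is invertible, and for some $\kappa\in(0,1)$
$$\|S\|\le\kappa,\qquad\|U^{-1}\|\le\kappa,\qquad\max_Q|R|<1-\kappa .$$

This is an **open** condition on the pair $(L,L')$. Indeed, $Q$ is compact, so a small change of the frames preserves the inclusion and changes $g$ uniformly little. We keep $S,U,\kappa$ and absorb the change in $R$.

**Lemma 1.** *If $L_0\to L_1\to\dots\to L_p=L_0$, there is a point $z=f^pz$ such that $f^jz$ lies in the box of $L_j$ for each $j$.*

*Proof.* Take indices modulo $p$. Let $g_j,S_j,U_j,\kappa_j$ and $R_j=(R_j^s,R_j^u)$ belong to the arrow $L_j\to L_{j+1}$. Given $(v_j)\in Q^p$ with $v_j=(s_j,u_j)$, define
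$$s'_{j+1}=S_js_j+R^s_j(v_j),\qquad u'_j=U_j^{-1}\big(u_{j+1}-R^u_j(v_j)\big).$$
Then $|s'_{j+1}|\le\kappa_j+(1-\kappa_j)=1$ and $|u_j'|\le\kappa_j(2-\kappa_j)\le1$. So $(s_j,u_j)_j\mapsto(s_j',u_j')_j$ is a continuous self-map of the compact convex set $Q^p$. By Brouwer's theorem it has a fixed point.

At a fixed point, $v_{j+1}=g_j(v_j)$ for all $j$. If $x_j$ is the base point of $L_j$, the points $z_j=\exp_{x_j}(L_jv_j)$ therefore satisfy $fz_j=z_{j+1}$. ∎

## 3. Arrows along typical orbits

Fix $\gamma_s\in(0,\chi_s)$ and $\gamma_u\in(0,\chi_u)$ with $1/\gamma_s+1/\gamma_u=c$. We discard invariant null sets without comment.

**Lemma 2.** *There are frames $L_x$ at $x$ with $\|L_x\|\le1$, and positive functions $a,b,\rho$, all measurable in $x$, such that:*

*(i) $a\le b$, the functions $\log a$ and $\log b$ are bounded, $\int\log a\,d\mu<-\gamma_s$, and $\int\log b\,d\mu>\gamma_u$;*

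*(ii) $\rho\le1$, and $\frac1n\log\rho(f^nx)\to0$ as $n\to\pm\infty$;*

*(iii) $rL_x\to r'L_{fx}$ whenever $0<r\le\rho(x)$ and $a(x)\le r'/r\le b(x)$.*

For $n\ge0$ we write
$$a_n(x)=\prod_{i=0}^{n-1}a(f^ix),\qquad b_{-n}(x)=\prod_{i=1}^{n}b(f^{-i}x)^{-1}.$$
Let $\Lambda\ge1$ be an upper bound for $\|Df\|$ and $\|Df^{-1}\|$.

*Proof under (H).* Choose constants $a\in(e^{-\chi_s},e^{-\gamma_s})$ and $b\in(e^{\gamma_u},e^{\chi_u})$. They satisfy (i). Choose $\kappa\in(0,1)$ with $\kappa a>e^{-\chi_s}$ and $b/\kappa<e^{\chi_u}$. We write $a,b$ as functions so that Steps 1 and 2 can be reused under (D).

**Step 1: the frames.** Define Euclidean norms on $E^s_x$ and $E^u_x$ by
$$\|v\|_x^2=\sum_{n\ge0}\Big(\frac{|Df^nv|}{\kappa^na_n(x)}\Big)^2\quad(v\in E^s_x),\qquad
\|v\|_x^2=\sum_{n\ge0}\Big(\frac{|Df^{-n}v|}{\kappa^nb_{-n}(x)}\Big)^2\quad(v\in E^u_x).\tag{2}$$
The series converge by (1), and $\|v\|_x\ge|v|$. Shifting the summation index gives
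$$\begin{aligned}\|v\|_x^2&=|v|^2+(\kappa a(x))^{-2}\,\|Dfv\|_{fx}^2&&(v\in E^s_x),\\
\|Dfv\|_{fx}^2&=|Dfv|^2+(b(x)/\kappa)^2\,\|v\|_x^2&&(v\in E^u_x).\end{aligned}\tag{3}$$
By Gram–Schmidt, choose $L_x$ measurably so that $2L_x$ maps the two factors of $V$ isometrically onto $(E^s_x,\|\cdot\|_x)$ and $(E^u_x,\|\cdot\|_x)$. Then $\|L_x\|\le1$, so $C(x):=\|L_x^{-1}\|\ge1$.

The map $H_x=L_{fx}^{-1}\,D_xf\,L_x$ is block diagonal, with blocks $S_x,U_x$. By (3),
$$\|S_x\|\le\kappa a(x),\qquad\|U_x^{-1}\|\le\kappa/b(x).\tag{4}$$

**Step 2: a criterion for an arrow.** Since $M$ is compact and $f$ is $C^1$, there are $0<r_0<\min(1,\iota/\Lambda)$ and a function $\omega$, with $\omega(r)\to0$ as $r\to0$, such that
$$|\exp_{fx}^{-1}(f(\exp_xw))-D_xf\,w|\le r\,\omega(r)\qquad(w\in T_xM,\ |w|\le r\le r_0).$$
Let $r\le r_0$ and $a(x)\le r'/r\le b(x)$. Then $f$ maps the box of $rL_x$ into $B(fx,\iota)$. The map $g$ of the pair $(rL_x,r'L_{fx})$ equals $(r/r')H_x+R$, where
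$$\max_Q|R|\le C(fx)\,r\,\omega(r)/r'\le C(fx)\,\omega(r)/a(x).$$
By (4), the blocks $S,U$ of $(r/r')H_x$ satisfy $\|S\|\le\kappa$ and $\|U^{-1}\|\le\kappa$. Hence $rL_x\to r'L_{fx}$ as soon as
$$C(fx)\,\omega(r)<(1-\kappa)\inf a.\tag{5}$$

**Step 3: the radius.** Under (H) we may take $\omega(r)=\mathrm{const}\cdot r^\alpha$. By (5), property (iii) holds with $\rho(x)=\varepsilon\,C(fx)^{-1/\alpha}$ for a small constant $\varepsilon\in(0,r_0]$.

It remains to check (ii). From (3) we also get $\|S_x^{-1}\|^2\le\Lambda^2+(\kappa a)^{-2}$ and $\|U_x\|^2\le\Lambda^2+(b/\kappa)^2$. Thus $H_x$ and $H_x^{-1}$ are uniformly bounded. Since $L_{fx}^{-1}=H_xL_x^{-1}(D_xf)^{-1}$, the function $\log C\circ f-\log C$ is bounded. By Birkhoff's theorem for this function, $\frac1n\log C(f^nx)$ converges almost everywhere as $n\to\pm\infty$. It converges to $0$ in measure because $\mu$ is invariant, so the limit is $0$. This gives (ii). ∎

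Lemma 2 under (D) is proved in Section 6. Sections 4 and 5 use only its statement.

## 4. Loops through one box

**Lemma 3.** *There are a frame $L_*$, a set $A$ with $\mu(A)>0$, and an integer $\ell_0\ge2$ with the following property. If $\ell\ge\ell_0$ and $x,f^\ell x\in A$, then there is a loop of $\ell$ arrows*
$$L_*\to r_1L_{fx}\to r_2L_{f^2x}\to\dots\to r_{\ell-1}L_{f^{\ell-1}x}\to L_*$$
*with $0<r_j\le\max\{e^{-\gamma_sj},e^{-\gamma_u(\ell-j)}\}$.*

*Proof.* By (i), (ii) and Birkhoff's theorem, for almost every $x$ there is a rational $r>0$ with
$$r\,a_n(x)\le e^{-\gamma_sn}\rho(f^nx),\qquad r\,b_{-n}(x)\le e^{-\gamma_un}\rho(f^{-n}x)\qquad\text{for all }n\ge0.\tag{6}$$
By (iii), the frame $L=rL_x$ then satisfies
$$r\,b_{-1}(x)\,L_{f^{-1}x}\ \to\ L\ \to\ r\,a_1(x)\,L_{fx}.\tag{7}$$
Fix a countable dense set of frames. Since arrows are open, (7) also holds for some $L$ in this set.

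For each of the countably many pairs $(r,L)$, the set of $x$ satisfying (6) and (7) is measurable. These sets cover almost all of $M$. Choose a pair $(r,L_*)$ whose set $A$ has positive measure.

Let $x$ and $y=f^\ell x$ belong to $A$, and put
$$r_j=\max\{r\,a_j(x),\ r\,b_{-(\ell-j)}(y)\}\qquad(0<j<\ell).$$
By (6), $r_j\le\rho(f^jx)\max\{e^{-\gamma_sj},e^{-\gamma_u(\ell-j)}\}$. When $j$ increases by one, the two entries defining $r_j$ are multiplied by $a(f^jx)$ and $b(f^jx)$ respectively. Hence $a(f^jx)\le r_{j+1}/r_j\le b(f^jx)$, and (iii) gives all the interior arrows.

Choose $\ell_0\ge2$ with $e^{-\gamma_u(\ell_0-1)}\le r\inf a$ and $e^{-\gamma_s(\ell_0-1)}\le r/\sup b$. For $\ell\ge\ell_0$, (6) shows that $r_1=r\,a_1(x)$ and $r_{\ell-1}=r\,b_{-1}(y)$. So (7) at $x$ gives the first arrow, and (7) at $y$ gives the last. ∎

## 5. Proof of the Theorem

Let $X$ be the set of points whose forward and backward orbits both visit $A$ with frequency $\mu(A)$. It has full measure by Birkhoff's theorem. For $x\in X$ and $t\ge0$, let $h_\pm(x,t)$ be the least integer $h\ge t+\ell_0$ with $f^{\pm h}x\in A$. Define
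$$m'=h_-(x,\,m+T/\gamma_s),\qquad n'=h_+(x,\,n+T/\gamma_u),\qquad K(x,m,n,T)=(m'-m)+(n'-n).$$

**(a)** For each $\varepsilon>0$, the interval $[t+\ell_0,(1+\varepsilon)t]$ contains $\varepsilon\mu(A)t+o(t)$ visit times in each time direction. So it contains one when $t$ is large. Thus $0\le h_\pm(x,t)-t\le\varepsilon t+O_{x,\varepsilon}(1)$ for all $t\ge0$. As $1/\gamma_s+1/\gamma_u=c$, this proves (a).

**(b)** Lemma 3, applied to $f^{-m'}x$ with $\ell=m'+n'$, gives a loop at $L_*$. For $-m\le j\le n$, its frame in position $m'+j$ is based at $f^jx$ and has norm at most
$$\max\{e^{-\gamma_s(m'+j)},e^{-\gamma_u(n'-j)}\}<e^{-T}.$$
So the box of that frame lies in $B(f^jx,e^{-T})$.

Form this loop for each $(x_i,m_i,n_i,T_i)$, and concatenate the $k$ loops. Lemma 1 gives a periodic orbit through their boxes. Let $z$ be its point in position $m_1'$ of the first loop. Then $z$, with the gaps
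$$p_i=(n_i'-n_i)+(m'_{i+1}-m_{i+1})\qquad(\text{indices modulo }k),$$
is a closing with errors $\delta_{ij}<e^{-T_i}$. Its total gap is $G=\sum_iK(x_i,m_i,n_i,T_i)$.

**(c)** If $\mu$ is mixing, there is $\ell_1\ge\ell_0$ such that $A\cap f^{-\ell}A\ne\emptyset$ for all $\ell\ge\ell_1$. By Lemma 3, there are loops at $L_*$ of all these lengths. Appending one after the $k$-th loop increases $p_k$ by its length. Thus every integer $t\ge G+\ell_1$ occurs as a total gap. Replacing $K$ by $K+\ell_1$ gives (c) and preserves (a) and (b). ∎

The proof under (H) is now complete.

## 6. Lemma 2 in the dominated case

Assume (D). It suffices to find $a,b$ satisfying (i), and $\kappa\in(0,1)$, for which the series (2) converge and $C$ is bounded. Steps 1 and 2 then apply unchanged. By (5), a small *constant* $\rho$ then satisfies (ii) and (iii).

Put
$$\bar a(x)=\|Df^N|E^s_x\|^{1/N},\qquad\bar b(x)=\mathfrak m(Df^N|E^u_x)^{1/N}.$$
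These functions take values in $[\Lambda^{-1},\Lambda]$. By (1), bounded convergence and invariance of $\mu$, the integrals of $\log\bar a$ and $\log\bar b$ tend to $-\chi_s$ and $\chi_u$ as $N\to\infty$. Fix $N$ so large that
$$\int\log\bar a\,d\mu<-\gamma_s,\qquad\int\log\bar b\,d\mu>\gamma_u,\qquad\bar a^N\le\tfrac12\bar b^N.$$
Then $a=\kappa^{-2}\bar a$ and $b=\kappa^2\bar b$ satisfy (i) for $\kappa<1$ close enough to $1$.

For a vector $v\ne0$, put $w_i=\log|Df^iv|$, so that $|w_{i+1}-w_i|\le\log\Lambda$. The quantity
$$\sum_{i=0}^{n-1}\frac{w_{i+N}-w_i}N=\frac1N\sum_{i=0}^{N-1}(w_{n+i}-w_i)$$
differs from $w_n-w_0$ by at most $2N\log\Lambda$. If $v\in E^s_x$, the $i$-th term on the left is at most $\log\bar a(f^ix)$. If $v\in E^u_{f^{-n}x}$, it is at least $\log\bar b(f^{i-n}x)$. Therefore
$$\|Df^n|E^s_x\|\le\Lambda^{2N}\kappa^{2n}a_n(x),\qquad\|Df^{-n}|E^u_x\|\le\Lambda^{2N}\kappa^{2n}b_{-n}(x).$$
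So the series (2) converge, and $\|v\|_x\le\Lambda^{2N}(1-\kappa^2)^{-1/2}|v|$ on both $E^s_x$ and $E^u_x$.

Finally, for $v=v^s+v^u\in E^s_x\oplus E^u_x$,
$$\bar b^N|v^u|\le|Df^Nv|+|Df^Nv^s|\le\Lambda^N|v|+\tfrac12\bar b^N\big(|v|+|v^u|\big).$$
Hence $|v^u|\le(2\Lambda^{2N}+1)|v|$ and $|v^s|\le(2\Lambda^{2N}+2)|v|$. Since $|L_x^{-1}v|=2\max(\|v^s\|_x,\|v^u\|_x)$, the function $C$ is bounded. ∎

**Remark.** As in [OT], we assumed exponents of both signs. If $E^u=0$, the same proof works: read $1/\chi_u$ as $0$, omit the unstable factor, and take $b$ to be a large constant. If $E^s=0$, proceed symmetrically with $a$ a small constant.
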